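\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,times,cite}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\remarkend}{ \IEEEQEDopen}

\begin{document}

\title{Millimeter Wave Beam Alignment: An Elementary Proof of the
Misalignment Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Millimeter wave beam training keeps the beam pair with the largest
matched-filter output, either after one exhaustive scan or level by level
in a hierarchical search. Liu, Li, Hanly, Collings and Whiting found the
decay rate of the resulting misalignment probability and showed that the
union bound is asymptotically exact. They deduced that, with ideal beams
and equal training overhead, the exhaustive search eventually wins. Their
proof uses the G\"artner--Ellis theorem, a Legendre transform and a
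constrained minimization. In this paper, we obtain the same results from
two short inequalities. First, the triangle inequality shows that two
competing beams can overtake the best one only if the noise has $4/3$ times
the energy that one competitor requires. Second, a sum-and-difference
identity bounds the misalignment probability from below by a Gaussian tail.
Both inequalities hold at every training length, and neither needs a
separate case for competitors with equal or zero gains.
\end{abstract}

\section{Introduction}\label{sec:intro}
A millimeter wave (mmWave) link needs narrow beams to overcome its path
loss, so the base station (BS) and the user equipment (UE) must first find
out where to point them. An exhaustive search measures every pair of narrow
beams. A hierarchical search starts from wide beams and repeatedly refines
the winner~\cite{hur,alkhateeb,xiao}. It measures fewer pairs and can spend
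more pilots on each, but its early decisions are made with little
beamforming gain.

Liu \textit{et al.}~\cite{liu} settled this trade-off for long training
sequences. Their main result has three parts. At each search level, the
union bound on the misalignment probability is asymptotically exact and has
an explicit decay rate. The slowest level sets the rate of the whole
search. With ideal beams, the exhaustive search has the larger rate per
pilot symbol.

The proof in~\cite{liu} computes a limiting moment generating function,
applies the G\"artner--Ellis theorem~\cite{dembo}, evaluates a Legendre
transform, and minimizes it using the Karush--Kuhn--Tucker (KKT)
conditions. A second calculation of this kind, whose details are omitted
there, handles the correction term in the lower bound. All other terms are
then compared with a dominant one. We know of no other published proof of
the full result.

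Parts of the problem have been treated by other means. The probability that
one complex Gaussian magnitude exceeds another has an exact expression in
Marcum $Q$-functions~\cite{stein}, for which exponential bounds are
known~\cite{simon}. Hur \textit{et al.}~\cite{hur} had already studied beam
misalignment through this pairwise probability. Pairwise rates alone,
however, do not show that the union bound is exact, since that depends on
how often two competitors win together. Later studies give closed forms
when the competing beams carry no signal~\cite{li,park}. For coherent
detection, where the pairwise error regions are half-spaces, exactness of
the union bound is known in great generality~\cite{alvarado}.

In this paper, we estimate the noise directly instead of analyzing the
distributions of the test statistics. Our two devices are classical. One is
to bound an error probability by the probability that the noise leaves a
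ball, which is the elementary half of the minimum-distance principle for
Gaussian large deviations. The other is to pass to the sum and difference
of two receiver outputs, as in Stein's analysis of noncoherent
detection~\cite{stein}. The theorems and the two bounds under study are due
to~\cite{liu}. Our contributions are the following:
\begin{itemize}
\item We prove the single-level result, including the agreement of the
upper and lower bounds, from one elementary lemma. The proof needs no large
deviations theorem, moment generating function, optimization or Marcum
function. Table~\ref{tab:compare} compares the two arguments.
\item We obtain bounds that hold at every training length and depend only
on the number of beam pairs and the gap between the two largest amplitudes.
\item We recover the multi-level rate and the superiority of the exhaustive
search, for equal and for unequal allocation of pilots among the levels.
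\end{itemize}

\begin{table}[t]
\centering
\caption{Ingredients of the Two Proofs}\label{tab:compare}
\begin{tabular}{p{1.75cm}p{3.2cm}p{2.5cm}}
\hline
Step & Proof in~\cite{liu} & This paper\\
\hline
One competitor & G\"artner--Ellis, Legendre transform, KKT conditions
 & triangle inequality, sum and difference\\
Two competitors & a second calculation of the same kind
 & the same triangle inequality\\
Bounds agree & comparison of each term with a dominant one
 & $4/3>1$\\
\hline
\end{tabular}
\end{table}

\textit{Notation}: We write $(\cdot)^\dag$ for conjugate transpose,
$\|\cdot\|$ for the Euclidean norm and $\mathbb E$ for expectation. The
plane $\mathbb C$ is identified with $\mathbb R^2$, with inner product
$\langle u,v\rangle=\mathrm{Re}(u\bar v)$. Logarithms are natural. The
standard normal tail is $Q(y)=\int_y^\infty(2\pi)^{-1/2}e^{-r^2/2}\,dr$.

\section{System Model and Problem Formulation}\label{sec:model}
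We use the model of~\cite{liu}. The BS and the UE have $K$ levels of nested
codebooks. Level $k$ contains $M^{(k)}=L_T^{(k)}L_R^{(k)}$ beam pairs,
where $L_T^{(k)}$ and $L_R^{(k)}$ are the two codebook sizes, and
$M^{(1)}\le\dots\le M^{(K)}$. The hierarchical search measures all
$L^{(1)}=M^{(1)}$ pairs of the first level. At each later level it measures
the $L^{(k)}$ pairs that refine its previous choice. We assume
$L^{(k)}\ge2$ and put $L=\sum_kL^{(k)}$. The exhaustive search is a
one-level search over the $L_{ex}=M^{(K)}$ finest pairs.

Fix a level, suppose that all earlier decisions were correct, and write
$n=L^{(k)}$. A pilot $\mathbf s$ of length $N$ and energy
$\|\mathbf s\|^2=NP_T$ is sent over each pair, and the UE observes
\begin{equation}
\mathbf y_l=h_l\mathbf s+\mathbf n_l,\qquad l=1,\dots,n.
\end{equation}
The noise samples are independent $\mathcal{CN}(0,\sigma^2)$ variables,
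also across pairs and levels. The effective channel $h_l$ is deterministic.
For a single path with coefficient $\alpha$ we have
$|h_l|^2=|\alpha|^2G_l$, where $G_l$ is the combined beamforming gain of
pair $l$. The search selects the pair that maximizes
\begin{equation}
T_l=\frac{2|\mathbf y_l\mathbf s^\dag|^2}{\sigma^2\|\mathbf s\|^2}.
\end{equation}

Let $\xi_l=2P_T|h_l|^2/\sigma^2$. As in~\cite{liu}, the best pair is
unique, so we may number the pairs such that
\begin{equation}
\xi_1>\xi_2\ge\dots\ge\xi_n\ge0.
\end{equation}
We call pairs $2,\dots,n$ the \emph{competitors}. Multiplying
$\sqrt2\,\mathbf y_l\mathbf s^\dag/(\sigma\|\mathbf s\|)$ by a constant
phase to make its mean nonnegative gives
\begin{equation}\label{eq:model}
T_l=|x_l|^2,\qquad x_l=a_l+z_l,\qquad a_l=\sqrt{N\xi_l},
\end{equation}
where the $z_l$ are independent standard normal vectors in $\mathbb R^2$.
Ties among the $T_l$ have probability zero, so the misalignment probability
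of the level is
\begin{equation}
p_{miss}=\Pr\{T_1<T_l\text{ for some }l\ge2\}.
\end{equation}
We restore the superscript $(k)$ when several levels are involved.

\section{Performance Analysis Under the Single-Path Channel Model}
\label{sec:analysis}
We treat one level, then the complete search, and then compare the two
strategies. The first two steps use only~\eqref{eq:model}, so they apply to
any fixed channel with a unique best pair at each level.

\subsection{Misalignment Probability at a Single Level}
For a set $S$ of $m\ge1$ competitors, let
\begin{equation}
q_S=\Pr\Big\{mT_1<\sum_{l\in S}T_l\Big\}.
\end{equation}
The upper and lower bounds of~\cite{liu}, written there with doubly
non-central $F$-distributions, are
\begin{equation}
p_{up}=\sum_{l=2}^n q_{\{l\}},\qquad
p_{low}=p_{up}-\sum_{2\le i<j\le n}q_{\{i,j\}}.
\end{equation}
They are Bonferroni bounds. Indeed, the number $B$ of competitors with
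$T_l>T_1$ satisfies $B-\binom B2\le\mathbf 1\{B\ge1\}\le B$, and if both
$T_i$ and $T_j$ exceed $T_1$ then so does their average. Taking
expectations gives
\begin{equation}\label{eq:bonf}
p_{low}\le p_{miss}\le p_{up}.
\end{equation}

Define the rate $I$ and the normalized training length $t$ by
\begin{equation}\label{eq:I}
I=\frac{(\sqrt{\xi_1}-\sqrt{\xi_2})^2}{4},\qquad t=NI,
\end{equation}
so that $a_1-a_2=2\sqrt t$. The following lemma contains all the estimates
that we need.

\begin{lemma}\label{lem:main}
For every $N\ge1$:

(a) If $S$ is a set of $m$ competitors and $t_m=2mt/(m+1)$, then
\begin{equation}
q_S\le(1+t_m)^me^{-t_m}.
\end{equation}

(b) The strongest competitor satisfies $q_{\{2\}}\ge Q(\sqrt{2t})$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:lemma}.
\end{proof}

Only $t_1=t$ and $t_2=4t/3$ are used below. The gap between them is what
makes the union bound exact.

\begin{proposition}\label{prop:level}
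For every $N\ge1$,
\begin{gather}
Q(\sqrt{2t})\le p_{miss}\le p_{up}\le(n-1)(1+t)e^{-t},\label{eq:sandwich}\\
0\le p_{up}-p_{low}\le\binom{n-1}{2}\Big(1+\frac{4t}3\Big)^2e^{-4t/3}.
\label{eq:gap}
\end{gather}
Consequently, as $N\to\infty$,
\begin{equation}\label{eq:ratio}
\frac{p_{miss}}{p_{up}}\to1,\qquad\frac{p_{low}}{p_{up}}\to1,
\end{equation}
and $N^{-1}\log p\to-I$ for each $p\in\{p_{low},p_{miss},p_{up}\}$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:level}.
\end{proof}

This contains~\cite[Proposition~1]{liu}. The auxiliary lemma
of~\cite{liu} also gives the exact rate of every individual term
$q_{\{l\}}$ and $q_{\{i,j\}}$. Our proof does not need these rates, but
Appendix~\ref{app:terms} derives them for completeness.

\begin{remark}
The argument in~\cite{liu} needs extra care in two cases. Its
dominant-term step assumes that the strongest competitor is unique. Also,
its limiting log-moment generating function is not steep when some
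$\xi_l=0$, so the G\"artner--Ellis lower bound does not apply directly.
Both cases arise with ideal beams, the first whenever $n\ge3$. The
conclusions of~\cite{liu} remain true there, and Lemma~\ref{lem:main}
covers both cases without change.\remarkend
\end{remark}

\subsection{Misalignment Probability of the $K$-Level Search}
The complete search is misaligned if any level decides wrongly, which
happens with probability
\begin{equation}\label{eq:K}
p_{miss}(K)=1-\prod_{k=1}^K\big(1-p^{(k)}_{miss}\big).
\end{equation}
Let $I^{(k)}$ be the rate~\eqref{eq:I} at level $k$. We allow each level
its own pilot length.

\begin{proposition}\label{prop:K}
Suppose that level $k$ uses $N^{(k)}$ pilots per pair, where
$N^{(k)}/N\to\beta_k>0$ as $N\to\infty$. Then
\begin{equation}\label{eq:Krate}
\lim_{N\to\infty}\frac1N\log p_{miss}(K)=-\min_k\beta_kI^{(k)}.
\end{equation}
If only one level $k^*$ attains the minimum, then
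$p_{miss}(K)/p^{(k^*)}_{miss}\to1$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app:K}.
\end{proof}

The choice $N^{(k)}=N$ gives~\cite[Proposition~2]{liu}.

\subsection{Exhaustive Search Versus Hierarchical Search}
Following~\cite{liu}, we now take \emph{ideal} beams. The beams of a
codebook divide the search region equally, with constant gain inside their
own part and none outside it. If $|\Omega_T|$ and $|\Omega_R|$ are the
solid angles searched at the two ends, the best pair at level $k$ has gain
$(4\pi)^2M^{(k)}/(|\Omega_T||\Omega_R|)$ and every competitor has gain
zero. Hence~\eqref{eq:I} becomes
\begin{equation}\label{eq:ideal}
I^{(k)}=M^{(k)}I^{ex},\qquad
I^{ex}=\frac{P_T|\alpha|^2}{2\sigma^2}
\frac{(4\pi)^2}{|\Omega_T||\Omega_R|}.
\end{equation}

Give each strategy a budget of $N_{tot}$ pilot symbols. The exhaustive
search spends $\lfloor N_{tot}/L_{ex}\rfloor$ on each pair, and we denote
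its misalignment probability by $p^{ex}_{miss}$. The hierarchical search
spends $N^{(k)}$ on each pair at level $k$, where
$N^{(k)}/N_{tot}\to\beta_k>0$ and $\sum_kL^{(k)}\beta_k\le1$.

\begin{proposition}\label{prop:compare}
Let the beams be ideal and $K\ge2$. As $N_{tot}\to\infty$,
\begin{equation}\label{eq:compare}
\frac{\log p^{ex}_{miss}}{N_{tot}}\to-I^{ex},\qquad
\frac{\log p_{miss}(K)}{N_{tot}}\to-cI^{ex},
\end{equation}
where
\begin{equation}
c=\min_k\beta_kM^{(k)}\le\gamma\triangleq
\bigg(\sum_{k=1}^K\frac{L^{(k)}}{M^{(k)}}\bigg)^{-1}<1.
\end{equation}
In particular, $p^{ex}_{miss}/p_{miss}(K)\to0$. The equal allocation
$\beta_k=1/L$ has $c=L^{(1)}/L$, and the allocation
$\beta_k=\gamma/M^{(k)}$ attains $c=\gamma$.
\end{proposition}
\begin{proof}
Both limits follow from~\eqref{eq:Krate} and~\eqref{eq:ideal} with
$N=N_{tot}$. For the exhaustive search there is one level, with
$\beta=1/L_{ex}$ and $L_{ex}$ pairs. Next,
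\[
\frac c\gamma=\sum_k\frac{cL^{(k)}}{M^{(k)}}\le\sum_k\beta_kL^{(k)}\le1.
\]
The sum defining $1/\gamma$ has first term $1$ and at least one more
positive term, so $\gamma<1$. The two special values of $c$ follow by
substitution, using $\min_kM^{(k)}=L^{(1)}$.
\end{proof}

This is the comparison in~\cite[Section~III-C]{liu}, including the remark
there on unequal allocation.

\section{Performance Evaluation at Finite Training Length}
With ideal beams it is also easy to say when the comparison takes effect.
Each competitor then has $\Pr\{T_l>r\}=e^{-r/2}$, so
$q_{\{l\}}=\mathbb E\,e^{-T_1/2}=\frac12e^{-t}$ by a Gaussian integral.
This is the familiar error probability of noncoherent orthogonal signaling.
Take the equal allocation, with $N_{tot}$ divisible by $L$ and $L_{ex}$.
The union bound for the exhaustive search, and a single first-level
competitor for the hierarchical search, give
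\begin{align}
p^{ex}_{miss}&\le\tfrac12(L_{ex}-1)e^{-N_{tot}I^{ex}},\\
p_{miss}(K)&\ge\tfrac12e^{-N_{tot}I^{ex}L^{(1)}/L}.
\end{align}
The exhaustive search is therefore strictly better once
\begin{equation}\label{eq:threshold}
N_{tot}>\frac{\log(L_{ex}-1)}{(1-L^{(1)}/L)I^{ex}}.
\end{equation}
The ideal-beam example in~\cite[Fig.~3]{liu} has $L_{ex}=128$, $L=16$,
$L^{(1)}=8$ and $I^{ex}=10^{-1.5}$. The right side of~\eqref{eq:threshold}
is then about $306$, so three pilots per exhaustive-search pair suffice. We
make no claim about the multi-path simulations in~\cite{liu}.

\section{Conclusions}
We have derived the beam-alignment asymptotics of~\cite{liu} from two
elementary inequalities. One competitor overtakes the best pair with
probability $e^{-t+o(t)}$, while two do so together with probability at
most $e^{-4t/3+o(t)}$. These two facts give the decay rate and the
exactness of the union bound. The multi-level rate and the advantage of the
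exhaustive search then follow in a few lines.

\appendices
\section{Proof of Lemma~\ref{lem:main}}\label{app:lemma}
(a) Write $\mathbf x_S=(x_l)_{l\in S}$ and $\mathbf z_S=(z_l)_{l\in S}$,
and let $W=(|z_1|^2+\|\mathbf z_S\|^2)/2$. Suppose that
$mT_1<\sum_{l\in S}T_l$. Since $0\le a_l\le a_2$ for $l\in S$, the triangle
inequality gives
\[
\sqrt m\,(a_1-|z_1|)\le\sqrt m\,|x_1|<\|\mathbf x_S\|
\le\sqrt m\,a_2+\|\mathbf z_S\|.
\]
Rearranging and applying the Cauchy--Schwarz inequality,
\[
2\sqrt{mt}<\sqrt m\,|z_1|+\|\mathbf z_S\|\le\sqrt{2(m+1)W},
\]
that is, $W>t_m$. Now $W$ is a sum of $m+1$ independent exponential
variables $|z_l|^2/2$ of mean one, so
\[
\Pr\{W>t_m\}=e^{-t_m}\sum_{r=0}^m\frac{t_m^r}{r!}\le(1+t_m)^me^{-t_m}.
\]

(b) The vectors $u=x_1-x_2$ and $v=x_1+x_2$ are jointly Gaussian and
uncorrelated, hence independent, and
\[
T_1-T_2=\langle u,v\rangle.
\]
Condition on $v$, which is nonzero almost surely. Then
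$\langle u,v\rangle/|v|$ is normal with variance $2$ and mean at most
$|\mathbb Eu|=2\sqrt t$. It is therefore negative with probability at least
$Q(\sqrt{2t})$. Averaging over $v$ proves (b).\hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:level}}\label{app:level}
Since $p_{miss}\ge q_{\{2\}}$, the bounds~\eqref{eq:sandwich}
and~\eqref{eq:gap} follow from~\eqref{eq:bonf} and Lemma~\ref{lem:main}
with $m=1$ and $m=2$. Integrating the normal density over $[y,y+1]$ gives
\begin{equation}\label{eq:Q}
Q(y)\ge(2\pi)^{-1/2}e^{-(y+1)^2/2},\qquad y\ge0.
\end{equation}
Thus~\eqref{eq:sandwich} shows that $p_{miss}$ and $p_{up}$ both equal
$e^{-t+o(t)}$. Dividing~\eqref{eq:gap} by $p_{up}$ and
using~\eqref{eq:bonf},
\[
0\le1-\frac{p_{miss}}{p_{up}}\le1-\frac{p_{low}}{p_{up}}
\le e^{-t/3+o(t)}\to0.
\]
This proves~\eqref{eq:ratio}, and so $p_{low}=e^{-t+o(t)}$ as well. The
rates follow because $t=NI$.\hfill$\blacksquare$

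\section{Proof of Proposition~\ref{prop:K}}\label{app:K}
By~\eqref{eq:K},
\[
\max_kp^{(k)}_{miss}\le p_{miss}(K)\le\sum_{k=1}^Kp^{(k)}_{miss}.
\]
Proposition~\ref{prop:level} gives
$p^{(k)}_{miss}=e^{-N\beta_kI^{(k)}+o(N)}$, and~\eqref{eq:Krate} follows.
If the minimizer $k^*$ is unique, every other term of the sum is
$o(p^{(k^*)}_{miss})$, which gives the last claim.\hfill$\blacksquare$

\section{Rates of the Individual Terms}\label{app:terms}
Nothing above depends on this appendix. It reproves~\cite[Lemma~1]{liu},
which states that
\begin{align}
\frac1N\log q_{\{l\}}&\to-\frac{(\sqrt{\xi_1}-\sqrt{\xi_l})^2}{4},
\label{eq:I1}\\
\frac1N\log q_{\{i,j\}}&\to
-\frac{(\sqrt{2\xi_1}-\sqrt{\xi_i+\xi_j})^2}{6}.\label{eq:I2}
\end{align}
The first limit is Proposition~\ref{prop:level} applied to the two pairs
$1$ and $l$.

For the second, rotation invariance shows that the law of $T_i+T_j$ depends
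on the means only through $a_i^2+a_j^2$. We may therefore keep just these
two competitors, number them $2$ and $3$, and give both the parameter
$(\xi_i+\xi_j)/2$. With $\delta=a_1-a_2$, the claim reads
$q_{\{2,3\}}=e^{-\delta^2/3+o(N)}$. The upper bound is
Lemma~\ref{lem:main}(a), since $t_2=\delta^2/3$.

For the lower bound, let $\tau=a_2+\delta/3$ and take $N$ so large that
$\tau\ge1$. The open unit disc centered at $\tau-1$ lies in $\{|x|<\tau\}$
and within distance $2\delta/3+2$ of $a_1$. Bounding the density of $x_1$
on this disc gives
$\Pr\{|x_1|<\tau\}\ge\frac12e^{-(2\delta/3+2)^2/2}$. For $l=2,3$ we have
$\Pr\{|x_l|>\tau\}\ge\Pr\{\mathrm{Re}\,z_l>\delta/3\}=Q(\delta/3)$. These
three events are independent and together imply $2T_1<T_2+T_3$.
By~\eqref{eq:Q},
\[
q_{\{2,3\}}\ge\tfrac12e^{-(2\delta/3+2)^2/2}\,Q(\delta/3)^2
\ge e^{-\delta^2/3-o(N)},
\]
which proves~\eqref{eq:I2}.\hfill$\blacksquare$

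\end{document}
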